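\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf DUALITY AND STRICT SYMPLECTIC STRUCTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shifted symplectic form on a higher Lie groupoid is closed and nondegenerate only up to homotopy. We show that both homotopies can be removed. For every $n\geq 2$, each $n$-shifted symplectic Lie $n$-groupoid is symplectically Morita equivalent to a finite-dimensional Lie $n$-groupoid whose $n$-simplices carry a multiplicative symplectic form in the ordinary sense. For $n=2$ we deduce this from a duality between the three edges of a triangle, resembling the cornering of a double vector bundle with its duals. We then obtain the higher cases from a normal form for the pairing with the core.
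\end{abstract}

A symplectic groupoid is a Lie groupoid with a multiplicative symplectic form on its arrows \cite{W}. \v Severa \cite{S} proposed that Courant algebroids and their higher analogues should correspond in the same way to Lie $n$-groupoids with a multiplicative symplectic form on their $n$-simplices. We call such structures \emph{strict}.

For $n\geq2$ strict structures have been hard to find. Li-Bland and \v Severa \cite{LS} obtained them for exact Courant algebroids on local $2$-groupoids. \v Severa and \v Sira\v n \cite{SS} treated all $n$, again with local groupoids, and over small pieces of the base. Mehta and Tang \cite{MT1} found a global example in which the form is degenerate, and took this as a sign that the definition should permit degeneracy \cite{MT2}. The notion now in use is the shifted symplectic structure of \cite{PTVV}, in the simplicial form due to Getzler and developed by Cueca and Zhu \cite{CZ}. Its basic example is the classifying stack $BG$ of a Lie group with an invariant metric. Of the three models of $BG$ in \cite{CZ}, one has a $2$-form which is not closed, one is infinite-dimensional, and one is local and requires a Manin triple.

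These works leave open the strictification problem: does every shifted symplectic structure have a global, finite-dimensional, strict model? We know of no earlier answer, even for $BG$. The present paper gives a positive answer for all $n\geq2$, with no assumption of regularity, properness or connectivity (Theorem~\ref{main}).

Making the form closed is routine and is done in \S\ref{s:ref}. Making it nondegenerate is not. A generic $2$-form degenerates along a hypersurface, and a correction made on one $(n-1)$-simplex affects all the $n$-simplices which contain it.

Our method has a parallel in Mackenzie's account of the duality of double vector bundles \cite{M}; see also \cite{KU}. There a pairing is defined as a difference of two pairings, evaluated on an auxiliary element, and the choice of element is immaterial because the two terms agree on the core. The three structures so related fit together as the corner of a structure of one dimension more. Similar constructions appear here, with horn fillers as the auxiliary elements, and we describe them in the terminology of \cite{M}. The core is introduced in \S\ref{s:core}. In \S\ref{s:corner} we show that the edges of a triangle form a cornering, and this settles the case $n=2$. For $n\geq3$ another difference of pairings gives the normal form of \S\ref{s:normal}, and the proof is completed in \S\ref{s:transfer} and \S\ref{s:constraints}.

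Several other ingredients have antecedents. The quadratic bundle of \S\ref{s:corner} is suggested by the relation between Courant algebroids and $2$-shifted structures \cite{PS}. For $BG$, Proposition~\ref{edge} is a form of the trivialization of $TG\oplus T^*G$ in \cite{ABM}. The refinements of \S\ref{s:ref} are standard in the theory of hypercovers \cite{AM}, and the sums and cascades of \S\ref{s:transfer} are borrowed from linear systems theory.

\section{Shifted symplectic groupoids}\label{s:def}

Manifolds are second countable and of pure finite dimension. We write $d_i,s_i$ for the faces and degeneracies of a simplicial manifold and also for their tangent maps. We write $\dd$ for the exterior derivative and put $\delta=\sum(-1)^id_i^*$. A form is \emph{normalized} if every $s_i^*$ annuls it, and \emph{multiplicative} if $\delta$ does.

\begin{df}
A \emph{Lie $n$-groupoid} is a simplicial manifold $X$ for which the horn maps $X_k\to X(\Lambda^k_j)$ are surjective submersions, and are diffeomorphisms for $k>n$.
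\end{df}

We take $X_k$ to be Hausdorff for $k<n$. Put $M=X_0$ and $Y=X_{n-1}$, and let $t\colon X_k\to M$ be the last vertex. The \emph{facets} of an $n$-simplex are its faces in $Y$.

We constantly \emph{fill horns} of tangent vectors. Suppose given vectors at all faces but one of a $k$-simplex, agreeing on overlaps. Then there is a vector at the simplex with these faces. Locally it can be chosen as a smooth linear function of the given vectors, and for $k>n$ it is unique.

For $z\in X_k$ put
$$
A_z=\{v\in T_zX_k \mid d_iv=0 \text{ for all } i\geq1\}.
$$
These spaces form a vector bundle, of rank $e_k$ say, and $d_0A_z\subseteq A_{d_0z}$. By induction on $k$, every horn map of $X_k$ has fibres of dimension $e_k$, and
\begin{equation}\label{dim}
\dim X_l=\sum_k\binom lk e_k .
\end{equation}
The restriction of $A$ to the totally degenerate $k$-simplices is a bundle $\T_k$ on $M$, and $(\T_\bullet,d_0)$ is the \emph{tangent complex}.

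A normalized multiplicative form $\omega\in\Omega^2(X_n)$ induces, by the shuffle map, pairings $\lambda\colon\T_k\times\T_{n-k}\to\R$. These define a chain map from $\T$ to its shifted dual. The map on homology is unchanged if $\delta\beta$ is added to $\omega$, for $\beta$ normalized \cite{CZ}. We need only two formulas. The first is
$$
\lambda(c,u)=\omega(c,s_0^nu),\qquad c\in\T_n,\ u\in TM .
$$
The second is that for $n=2$ the pairing on $\T_1\cong TX_1|_M/TM$ is, up to sign,
\begin{equation}\label{Q}
Q(a,a')=\omega(s_0a,s_1a')+\omega(s_0a',s_1a).
\end{equation}

\begin{df}
An \emph{$n$-shifted symplectic form} on $X$ is a sequence of normalized forms $\omega_k\in\Omega^{n+2-k}(X_k)$, $0\leq k\leq n$, closed under the total differential $D=\delta\pm\dd$, such that the pairing induced by $\omega_n$ on the homology of $\T$ is perfect at each point of $M$. It is \emph{strict} if $\omega_k=0$ for $k<n$ and $\omega_n$ is nondegenerate at every point of $X_n$.
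\end{df}

Thus a strict form is a normalized multiplicative symplectic form on $X_n$.

A morphism $X'\to X$ is a \emph{hypercover} if the maps
$$
X'_k\to X_k\times_{X(\partial\Delta^k)}X'(\partial\Delta^k)
$$
are surjective submersions for $k<n$ and diffeomorphisms for $k\geq n$. In this case $X'$ is again a Lie $n$-groupoid. Hypercovers compose, and shifted symplectic forms pull back along them to shifted symplectic forms \cite{Z,CZ}. Symplectic Morita equivalence is generated by these pullbacks and by the addition of terms $D\beta_\bullet$ as in the following statement.

\begin{thm}\label{main}
Let $n\geq2$ and let $\omega_\bullet$ be an $n$-shifted symplectic form on a Lie $n$-groupoid $X$. There are a hypercover $\pi\colon X'\to X$, with $X'$ finite-dimensional, and normalized forms $\beta_k\in\Omega^{n+1-k}(X'_k)$, $0\leq k<n$, such that $\pi^*\omega_\bullet+D\beta_\bullet$ is strict.
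\end{thm}

In the proof we replace $X$ by hypercovers without change of notation.

\section{Refinements and auxiliary variables}\label{s:ref}

Only two kinds of hypercover are needed. The first we call a \emph{refinement}.

\begin{lem}
Let $\{U_a\}$ be a countable open cover of $X_k$, where $k<n$. There is a hypercover $X'\to X$, \'etale in each degree, such that $X'_k\to X_k$ factors through $\coprod U_a$.
\end{lem}

\begin{proof}
Let a point of $X'_l$ be a point $x\in X_l$ together with, for each monotone $\theta\colon[k]\to[l]$, an index $a(\theta)$ such that $\theta^*x\in U_{a(\theta)}$. Then $X'$ is simplicial and $X'_l$ is a disjoint union of open subsets of $X_l$. The boundary of a simplex records exactly the indices of the nonsurjective $\theta$, and for $l>k$ no $\theta$ is surjective. The factorization is given by $\theta=\mathrm{id}$.
\end{proof}

So functions or forms which exist locally on $X_k$, and are subject only to local conditions, may be assumed to exist globally.

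For $0\leq k<n$ let $W^k$ be the simplicial vector space whose $l$-simplices are the normalized real $k$-cochains on $\Delta^l$. It has one coordinate for each $k$-dimensional face. An \emph{auxiliary space} is a finite product $W$ of such spaces. The projection $X\times W\to X$ is a hypercover, and each coordinate on $W_n$ is a function of a single facet. Multiplying $X$ by $W^k$ raises $e_k$ and $e_{k+1}$ by one.

\begin{lem}\label{prep}
In proving Theorem~\ref{main} we may assume that $\omega_k=0$ for $k<n$, that $e_0=e_n$, and that $e_1\geq1$.
\end{lem}

\begin{proof}
Suppose that $k<n$ and $\omega_j=0$ for $j<k$. Then $\omega_k$ is closed, and after a refinement $\omega_k=\dd\gamma$. The projection $\Pi$ onto normalized forms is a linear combination of pullbacks by simplicial operators, so $\omega_k=\dd\Pi\gamma$. Adding $\pm D\Pi\gamma$ removes $\omega_k$, and we continue by induction. The conditions on the ranks are met by multiplying by copies of $W^0$ and $W^{n-1}$.
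\end{proof}

We make these assumptions from now on and write $\omega=\omega_n$. It is closed, normalized and multiplicative. The next result allows us to disregard normalization when correcting it.

\begin{lem}\label{norm}
Suppose that $\omega+\delta\beta$ is nondegenerate for some exact $\beta\in\Omega^2(Y)$. Then Theorem~\ref{main} holds for $X$.
\end{lem}

\begin{proof}
The form $\Pi\beta-\beta$ is exact, so it is a finite sum $\sum\dd f_a\wedge\dd g_a$. Multiply $X$ by copies of $W^{n-1}$, with coordinates $p_a,q_a$, and put
$$
\beta'=\beta+\sum\dd(p_a+f_a)\wedge\dd(q_a+g_a).
$$
On degenerate simplices $p_a=q_a=0$, so $s_j^*\beta'=s_j^*\Pi\beta=0$. On $n$-simplices take the values of $p_a+f_a$ and $q_a+g_a$ at the facets as fibre coordinates. Then $\omega+\delta\beta'$ is the direct sum of $\omega+\delta\beta$ and a constant symplectic form.
\end{proof}

\section{The core}\label{s:core}

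Nothing in this section uses $\dd\omega=0$. For $y\in Y$ we call $C_y=A_{s_0y}$ the \emph{core} at $y$, and we put $\F_y=d_0C_y\subseteq A_y$. The dimension of $\F_y$ may vary with $y$.

\begin{prop}\label{core}
Let $x\in X_n$.
\begin{enumerate}
\item[(i)] There is an isomorphism $A_x\to C_{d_0x}$, $c\mapsto\bar c$, such that $d_0\bar c=d_0c$ and $\omega(c,v)=\omega(\bar c,s_0d_0v)$ for all $v\in T_xX_n$. In particular $d_0A_x=\F_{d_0x}$.
\item[(ii)] If $c\in T_xX_n$ and $d_ic=0$ for $i\neq1$, then $d_1c\in\F_{d_1x}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $Z$ be the vector at $s_1x$ with $d_1Z=c$ and $d_iZ=0$ for $i\geq2$. Put $\bar c=d_0Z$. The simplicial identities give $\bar c\in C_{d_0x}$ and $d_0\bar c=d_0c$. The inverse is obtained by filling the horn $\Lambda^{n+1}_1$ instead. The formula for $\omega$ is the equation $\delta\omega(Z,s_1v)=0$.

(ii) Let $Z$ be the vector at $s_0x$ with $d_0Z=c$ and $d_iZ=0$ for $i\neq0,2$. Then $d_2Z\in C_{d_1x}$ and $d_0d_2Z=d_1c$.
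\end{proof}

We next move the core to a vertex. We say that a bundle map \emph{factors through $d_0$} if it is $d_0$ followed by a smooth bundle map.

\begin{prop}\label{transport}
Near any point of $X_n$ there are smooth bundle maps $\Phi\colon A_x\to\T_n(tx)$ and $\Psi\colon\T_n(tx)\to A_x$ such that each of
$$
d_0\Phi,\qquad d_0\Psi,\qquad \Psi\Phi-1,\qquad\Phi\Psi-1,\qquad
c\mapsto\iota_c\omega-t^*\lambda(\Phi c,\cdot)
$$
factors through $d_0$.
\end{prop}

\begin{proof}
Regard $x$ as a map $\Delta^n\to X$, and vectors at $x$ as lifts of this map to $TX$. Let $H\colon\Delta^n\times\Delta^1\to\Delta^n$ be the contraction to the last vertex. Consider the lifts of $x\circ H$ which vanish on $\Lambda^n_0\times\Delta^1$. Such a lift has a bottom in $A_x$, a top in $\T_n(tx)$, and a side, which is its restriction to the prism on the $0$th facet.

A prism is built from its walls and either one of its ends by filling horns. Given a bottom $c$, first fill the side, starting from $d_0c$ and with zero walls. The side then factors through $d_0$. The remaining horns have dimension $n+1$ and fill uniquely, so either end is a smooth linear function of the other end and the side. Let $\Phi c$ be the top. Define $\Psi$ in the same way, starting from the top.

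Since $d_0\Phi c$ belongs to the side, $d_0\Phi$ factors through $d_0$. The lifts which define $\Phi c$ and $\Psi(\Phi c)$ have the same top. So $\Psi\Phi c-c$ is a linear function of the difference of their sides, and $\Psi\Phi-1$ factors through $d_0$. The maps $d_0\Psi$ and $\Phi\Psi-1$ are treated in the same way.

For $v\in T_xX_n$, the composite $v\circ H$ is a lift of $x\circ H$ with bottom $v$ and top $s_0^ntv$. Evaluate $\delta\omega=0$ on the lift of $c$ and on $v\circ H$, and sum with signs over the $(n+1)$-simplices of the prism. The interior terms cancel, leaving $\omega(c,v)-\lambda(\Phi c,tv)$ equal to a sum of terms from the side.
\end{proof}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] If $c\in T_xX_n$ is nonzero and all its faces vanish, then $\iota_c\omega=t^*\nu$ for a nonzero $\nu\in T^*_{tx}M$.
\item[(ii)] Locally on $X_n$, the bundle maps $d_0\colon A_x\to A_{d_0x}$ and $d_0\colon\T_n(tx)\to\T_{n-1}(tx)$ are smoothly isomorphic.
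\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $\nu=\lambda(\Phi c,\cdot)$, $d_0\Phi c=0$ and $\Psi\Phi c=c$. Thus $\Phi c$ is a nonzero homology class, and so $\nu\neq0$.

(ii) Work over the local ring of germs of smooth functions at a point. The transposes of the two maps are presentation matrices of the same size, and $\Phi,\Psi$ induce inverse isomorphisms of the modules presented.

Over a local ring, two finite generating families $\mathbf a,\mathbf b$ of a module, of the same size, differ by an invertible matrix. Indeed if $\mathbf b=P\mathbf a$ and $\mathbf a=P'\mathbf b$, then $\mathbf b=(P+R(1-P'P))\mathbf a$ for every $R$. Over the residue field $1-P'P$ is injective on $\ker P$, so some $R$ makes this matrix invertible. (This is a familiar lemma of Mather.) Apply this first to the generators and then to the relations.
\end{proof}

\section{Cornerings}\label{s:corner}

In this section $n=2$. The map $\lambda\colon\T_2\to T^*M$ is injective on $\ker d_0$, and the two bundles have the same rank. So locally, and after a refinement globally, there is $\kappa\colon\T_1\to T^*M$ such that $\lambda-\kappa d_0$ is bijective. Choose a normalized $\beta_1\in\Omega^2(X_1)$ with $\beta_1(a,s_0u)=\kappa(a)(u)$ for $a\in\T_1$ and $u\in TM$, and put
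$$
\varpi=\omega-\delta\beta_1 .
$$
This form need not be closed, but \S\ref{s:core} applies to it. Its chain map is a quasi-isomorphism which is bijective in degrees $0$ and $2$, and therefore also in degree $1$. So the form $Q$, defined by (\ref{Q}) with $\varpi$ in place of $\omega$, is nondegenerate on $E=TX_1|_M/TM$.

Fix an edge $g$ from $m_0=d_1g$ to $m_1=d_0g$. Give $\mathbb T_g=T_gX_1\oplus T^*_gX_1$ the split form
$$
\la(v,\alpha),(v',\alpha')\ra=\alpha(v')+\alpha'(v).
$$
The two degenerate triangles on $g$ give maps $j_i\colon T_{s_ig}X_2\to\mathbb T_g$, namely
$$
j_0w=(d_0w-d_1w,\ \varpi(w,s_0\,\cdot)),\qquad
j_1w=(d_2w-d_1w,\ \varpi(w,s_1\,\cdot)).
$$
Note that $j_is_i=0$. Let $P_i$ be the image of $j_i$, and put $K=P_0\cap P_1$ and $D_g=P_0+P_1$.

\begin{prop}\label{edge}
The space $K$ is isotropic of dimension $e_0$, and $D_g=K^\perp$. There are linear maps $\pi_i\colon D_g\to E_{m_i}$ characterized by
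$$
\la\xi,j_0w\ra=Q(\pi_0\xi,d_2w),\qquad \la\xi,j_1w\ra=Q(\pi_1\xi,d_0w).
$$
The kernel of $\pi_0$ is $P_1$, and $(\pi_0,\pi_1)$ induces an isometry from $D_g/K$ onto $(E_{m_0},Q)\oplus(E_{m_1},-Q)$.
\end{prop}

\begin{proof}
For $w,w'$ at $s_0g$, the equation $\delta\varpi(s_0w,s_1w')=0$ reads
$$
\varpi(w,s_0d_0w')-\varpi(w,w')+\varpi(s_0d_1w,w')=\varpi(s_0d_2w,s_1d_2w').
$$
Symmetrizing in $w,w'$ gives the first of the identities
\begin{equation}\label{gram}
\begin{gathered}
\la j_0w,j_0w'\ra=Q(d_2w,d_2w'),\qquad
\la j_1w,j_1w'\ra=-Q(d_0w,d_0w'),\\
\la j_0w,j_1w'\ra=0 .
\end{gathered}
\end{equation}
The second is the symmetrization of $\delta\varpi(s_1w,s_2w')=0$, with $w,w'$ at $s_1g$. The third is $\delta\varpi(s_2w,s_0w')=0$, with $w$ at $s_0g$ and $w'$ at $s_1g$.

The map $T_{s_0g}X_2\to E_{m_0}$ induced by $d_2$ is onto, with kernel $s_0T_gX_1\oplus(\ker d_0\cap\ker d_2)$. The second summand has dimension $e_2=e_0$, and $j_0$ is injective on it by Corollary~\ref{cor}(i). By (\ref{gram}), $P_0$ therefore has a radical of dimension $e_0$, with quotient $(E_{m_0},Q)$. In the same way $P_1$ has a radical of dimension $e_0$, with quotient $(E_{m_1},-Q)$.

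Thus $P_0$ and $P_1$ are orthogonal, and each has dimension $e_0+e_1=\frac12\dim\mathbb T_g$. So $P_1=P_0^\perp$, both radicals equal $K$, and $K^\perp=P_0+P_1$. Now let $\pi_0$ and $\pi_1$ send $j_0w+j_1w'$ to the classes of $d_2w$ and $-d_0w'$ respectively.
\end{proof}

So $D_g$ has two sides, $E_{m_0}$ and $E_{m_1}$, and core $K$. The next result shows that for a triangle the three such spaces meet along their sides, as in a cornering \cite{M}.

\begin{thm}\label{corner}
Let $x\in X_2$ and $v\in T_xX_2$, and suppose that
$$
\iota_v\varpi=d_0^*\alpha_0-d_1^*\alpha_1+d_2^*\alpha_2 ,\qquad \alpha_i\in T^*_{d_ix}X_1 .
$$
Then each $\xi_i=(d_iv,\alpha_i)$ lies in $D_{d_ix}$, and
$$
\pi_0\xi_1=\pi_0\xi_2,\qquad\pi_0\xi_0=\pi_1\xi_2,\qquad\pi_1\xi_0=\pi_1\xi_1 .
$$
\end{thm}

\begin{proof}
Let $Z$ be a vector at $s_0x$, with edges $Z_{kl}$. The first two terms of $\delta\varpi(s_0v,Z)=0$ are
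$$
\varpi(v,d_0Z)-\varpi(v,d_1Z)=-\alpha_1(Z_{13}-Z_{03})+\alpha_2(Z_{12}-Z_{02}),
$$
and the other two are $\varpi(s_0d_1v,d_2Z)-\varpi(s_0d_2v,d_3Z)$. This gives the first of the equations
\begin{align*}
\la\xi_1,j_0d_2Z\ra&=\la\xi_2,j_0d_3Z\ra&&(Z\text{ at }s_0x),\\
\la\xi_0,j_0d_0Z\ra&=\la\xi_2,j_1d_3Z\ra&&(Z\text{ at }s_1x),\\
\la\xi_0,j_1d_0Z\ra&=\la\xi_1,j_1d_1Z\ra&&(Z\text{ at }s_2x).
\end{align*}
The others are the corresponding expansions of $\delta\varpi(s_1v,Z)=0$ and $\delta\varpi(s_2v,Z)=0$.

In each line the two faces of $Z$ share the edge which lies over a vertex of $x$. By filling horns, any two vectors which agree on that edge occur. So both sides depend only on that edge. Since $j_is_i=0$, they depend only on its class in $E$. Hence each $\xi_i$ is orthogonal to $K$, and the three lines are the three equalities claimed.
\end{proof}

Call a Lagrangian subspace $\Lambda\subseteq\mathbb T_g$ \emph{admissible} if $\Lambda\cap P_1=0$. This is an open condition. For such $\Lambda$, the space $\Lambda\cap D_g$ has dimension at least $e_1$ and $\pi_0$ is injective on it. So
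$$
L(\Lambda)=\pi_1\circ(\pi_0|_{\Lambda\cap D_g})^{-1}\colon E_{m_0}\to E_{m_1}
$$
is defined, and it depends continuously on $g$ and $\Lambda$. We apply these terms to a skew form on $T_gX_1$ by way of its graph.

\begin{cor}\label{hol}
Let $\gamma\in\Omega^2(X_1)$ be admissible at the edges of $x\in X_2$, and write $L_i=L(\gamma_{d_ix})$. Then the kernel of $\varpi-\delta\gamma$ at $x$ embeds in the kernel of $L_0L_2-L_1$.
\end{cor}

\begin{proof}
For $v$ in the kernel apply Theorem~\ref{corner} with $\alpha_i=\iota_{d_iv}\gamma$. It shows that $a=\pi_0\xi_2$ satisfies $L_0L_2a=L_1a$. If $a=0$, admissibility gives $\xi_2=\xi_1=0$ and then $\xi_0=0$. Hence $v=0$ by Corollary~\ref{cor}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n=2$]
After a refinement, trivialize $E$ by pseudo-orthonormal frames, with the positive vectors first. Since $D_g/K$ is split, $Q$ has the same signature at the two ends of any edge $g$. So the two matrices
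$$
U_\pm=-\operatorname{diag}(\pm1,1,\dots,1)
$$
define isometries $E_{m_0}\to E_{m_1}$.

Choose an isotropic complement $K'$ to $D_g$ in $\mathbb T_g$, and identify $(K\oplus K')^\perp$ with $D_g/K$. The Lagrangians $\Lambda_\pm=K'\oplus\operatorname{graph}U_\pm$ are admissible, with $L(\Lambda_\pm)=U_\pm$. They meet in codimension one, so they lie in different components of the Lagrangian Grassmannian. There are two components, and the graphs of skew forms are dense in one of them. Hence there is an admissible skew form $b$ at $g$ such that $L(b)$ is within $1/10$ of $U_+$ or $U_-$, in the Euclidean operator norm.

Take an exact form $\beta$ near $g$ with $(\beta-\beta_1)_g=b$. Then $\gamma=\beta-\beta_1$ has the same two properties near $g$. After a refinement we have such a $\beta$ on all of $X_1$.

For any triangle, $L_0L_2-L_1$ is now within distance $1$ of a matrix $\operatorname{diag}(*,2,\dots,2)$, so its kernel has dimension at most one. By Corollary~\ref{hol} the same is true of $\varpi-\delta\gamma=\omega-\delta\beta$. But $\dim X_2=2e_0+2e_1$ is even, so this kernel has even dimension and is zero. Now apply Lemma~\ref{norm}.
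\end{proof}

\section{The pairing with the core}\label{s:normal}

From here to the end of \S\ref{s:constraints}, $n\geq3$. Let $\rho\colon Y\to X(\Lambda^{n-1}_0)$ be the horn map. Its fibres have tangent spaces $A_y$. Since $n\geq3$, the last vertex lies in the horn, so $t$ is constant on these fibres.

For $x\in X_n$ put
$$
B_x=\{v\in T_xX_n\mid d_iv=0\text{ for all }i\geq2\}.
$$
By filling horns, $d_0\colon B_x\to A_{d_0x}$ and $d_1\colon B_x\to A_{d_1x}$ are onto, and the kernel of the second is $A_x$. So $B$ has constant rank. It is the tangent bundle of a foliation, and $d_0,d_1$ map the leaves into fibres of $\rho$. Fix $y_0\in Y$.

\begin{prop}\label{exactB}
On a neighbourhood $U$ of $y_0$ there is a smooth section $\beta_0$ of $\Lambda^2A^*$ such that $\omega=d_0^*\beta_0-d_1^*\beta_0$ on $B_x$ whenever $d_0x,d_1x\in U$. The derivative $\chi$ of $\beta_0$ along the fibres of $\rho$ satisfies $\iota_a\chi=0$ for all $a\in\F$.
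\end{prop}

\begin{proof}
Apply Proposition~\ref{transport} at the simplices $s_0s_0z$, for $z$ near $d_0y_0$. It gives bilinear forms $h_z$, smooth in $z$, with
$$
\omega(c,s_0s_0u)=\lambda(\Phi c,tu)+h_z(d_0c,u),\qquad c\in C_{s_0z},\ u\in T_zX_{n-2}.
$$
Let $z=d_0y$ and $a,u\in A_y$. Choose any $w\in B_{s_1y}$ with $d_1w=a$, and define
\begin{equation}\label{diff}
b(a,u)=h_z(d_0w,d_0u)-\omega(w,s_1u).
\end{equation}
Two choices of $w$ differ by an element $c\in A_{s_1y}$. By Proposition~\ref{core}(i), and because $tu=0$,
$$
\omega(c,s_1u)=\omega(\bar c,s_0s_0d_0u)=h_z(d_0c,d_0u).
$$
So the two terms of (\ref{diff}) agree on the core, and $b$ is well defined and smooth.

Now take $v,u\in B_x$, and choose $w'\in B_{s_1d_1x}$ with $d_1w'=d_1v$. Let $Z$ be the vector at $s_2x$ with $d_1Z=w'$, $d_2Z=v$ and $d_iZ=0$ for $i\geq3$. Then $w=d_0Z$ lies in $B_{s_1d_0x}$, with $d_1w=d_0v$ and $d_0w=d_0w'$. The equation $\delta\omega(Z,s_2u)=0$ gives
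$$
\omega(v,u)=-\omega(w,s_1d_0u)+\omega(w',s_1d_1u)=b(d_0v,d_0u)-b(d_1v,d_1u),
$$
the terms in $h$ cancelling because $d_0d_0=d_0d_1$. Let $\beta_0$ be the skew part of $b$.

Since $\omega$ is closed, $d_0^*\chi=d_1^*\chi$ on $B$. Contracting this with $A_x$, at $x=s_0y$, gives the last assertion.
\end{proof}

We need a primitive of $\chi$ which also annuls $\F$. Although the rank of $\F$ may jump from one fibre of $\rho$ to the next, $\F$ can be straightened on all the fibres at once.

\begin{prop}\label{linear}
Near $y_0$ there are smooth fibre coordinates for $\rho$, with values in a ball in $\R^{e_{n-1}}$ centred at $0$, in which $\F$ is a constant distribution on each fibre.
\end{prop}

\begin{proof}
Apply Corollary~\ref{cor}(ii) at the simplices $s_0s_0z$. It gives a smooth frame $\epsilon_l(z)$ of $A_{s_0z}$ in which the subspace $\F_{s_0z}$ depends only on $tz$.

The kernels of $d_0$ and $d_1$ in $B_{s_1y}$ have equal rank, so near $y_0$ they have a common complementary subbundle. Let $w_l(y)$ be the section of this subbundle with $d_0w_l=\epsilon_l(d_0y)$. Then the $a_l=d_1w_l$ form a frame of $A$ near $y_0$. For a constant vector $\xi$ write $w_\xi=\sum\xi_lw_l$ and $a_\xi=\sum\xi_la_l$.

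Let $z=d_0y$ and $w\in B_{s_1y}$. If $d_0w\in\F_{s_0z}$, then $w\in A_{s_1y}+\ker d_0$ by Proposition~\ref{core}(i), and so $d_1w\in\F_y$ by (ii). Moreover $\F_{s_0z}$ and $\F_y$ have the same dimension, by Corollary~\ref{cor}(ii). Hence the space of those $\xi$ for which $a_\xi(y)\in\F_y$ depends only on $ty$, and is constant on each fibre of $\rho$.

We claim that the flow $\phi_s$ of any $a_\xi$ preserves $\F$. For $x$ near a simplex $s_0y$, let $Z$ be the vector at $s_2x$ with
$$
d_0Z=w_\xi(d_0x),\qquad d_1Z=w_\xi(d_1x),\qquad d_iZ=0\quad(i\geq3).
$$
Then $x\mapsto d_2Z$ is a vector field in $B$ which is related to $a_\xi$ by both $d_0$ and $d_1$. Its flow preserves $A=B\cap\ker d_1$, and is carried by $d_0$ to $\phi_s$. Since $d_0A_x=\F_{d_0x}$, the claim follows.

Take a local section of $\rho$ through $y_0$. For $y$ in its image, assign the fibre coordinate $\xi$ to the point $\phi_1(y)$. This defines coordinates for small $\xi$. The derivative of $\phi_1(y)$ with respect to $\xi$ in the direction $\eta$ is
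$$
\int_0^1(\phi_{1-s})_*\,a_\eta(\phi_sy)\,\dd s ,
$$
and this lies in $\F$ whenever $a_\eta$ does. The result follows by comparing dimensions.
\end{proof}

\begin{thm}\label{normal}
Let $S\subseteq TY$ be a subbundle containing $A$ such that $t\colon S_y/A_y\to T_{ty}M$ is bijective. Near any point of $Y$ there is an exact $2$-form $\beta$ such that
$$
\mu(c,v)=\omega(c,s_0v)-\beta(d_0c,v),\qquad c\in C_y,\ v\in S_y,
$$
vanishes for $v\in A_y$ and induces a perfect pairing of $C_y$ with $T_{ty}M$.
\end{thm}

\begin{proof}
In the coordinates of Proposition~\ref{linear} define a fibrewise $2$-form by
$$
\gamma_\xi(\eta,\eta')=\int_0^1s^2\chi_{s\xi}(\xi,\eta,\eta')\,\dd s .
$$
It is smooth, its fibrewise derivative is $\chi$, and it annuls $\F$. So $\beta_0-\gamma$ is fibrewise closed, and the same homotopy gives it a smooth fibrewise primitive. Extend this primitive to a $1$-form, and let $\beta$ be the derivative of that $1$-form.

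For $v\in A_y$ we have $s_0v\in B_{s_0y}$. Proposition~\ref{exactB} gives $\omega(c,s_0v)=\beta_0(d_0c,v)=\beta(d_0c,v)$. Thus $\mu$ defines a map $C_y\to T^*_{ty}M$, between spaces of equal dimension. It is injective on $\ker d_0$ by Corollary~\ref{cor}(i).

Let $m_i$ be local coordinates on $M$, pulled back by $t$. Adding $\sum\dd g_i\wedge\dd m_i$ to $\beta$ subtracts $\sum\dd g_i(d_0c)\,\dd m_i(v)$ from $\mu$, and this vanishes for $v\in A_y$. The functions $g_i$ can be chosen to make $\mu$ bijective at $y_0$, and it is then bijective nearby.
\end{proof}

\section{Transfer between facets}\label{s:transfer}

A form $\delta\beta$ has no terms coupling one facet to another. We now produce such terms by means of auxiliary variables.

\begin{df}
A form $\sigma\in\Omega^2(X_n)$ is \emph{negligible} if there are an auxiliary space $W$ and an exact form $\beta$ on $Y\times W_{n-1}$ such that some diffeomorphism of $X_n\times W_n$ over $X_n$ carries $\delta\beta$ to the sum of $\sigma$ and a constant symplectic form on $W_n$.
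\end{df}

Taking products of auxiliary spaces shows that the negligible forms are a vector space. If $\sigma$ is negligible, and $\omega'+\sigma$ is nondegenerate for some $2$-form $\omega'$ on $X_n$, then $\omega'+\delta\beta$ is nondegenerate on $X_n\times W_n$.

For a function $f$ on $Y$ write $f_i=f\circ d_i$. Call a function on $X_n$ \emph{facial} if it is a sum of functions of the form $g_j$. Call it a \emph{difference} if it is a sum of functions of the form $f_a-f_{a+1}$, where $a$ is required to be even when $n$ is odd.

\begin{thm}\label{wire}
If $F$ is a difference and $G$ is facial, then $\dd F\wedge\dd G$ is negligible.
\end{thm}

\begin{proof}
Give $\R^{n+1}$ the basis $\epsilon_0,\dots,\epsilon_n$ and the form $\la z,z'\ra=\sum(-1)^iz_iz'_i$. A \emph{system} consists of auxiliary spaces $W,W'$, linear functionals $\phi$ on $W_{n-1}$ and $\psi$ on $W'_{n-1}$, and a bilinear form $b$ on $W_{n-1}\times W'_{n-1}$ such that $\delta b$ is a perfect pairing of $W_n$ with $W'_n$. For $z\in\R^{n+1}$ define $\hat q(z)\in W'_n$ and $\hat p(z)\in W_n$ by requiring, for all $p$ and $q$, that
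$$
\delta b(p,\hat q(z))=\sum(-1)^i\phi(d_ip)z_i,\qquad
\delta b(\hat p(z),q)=\sum(-1)^iz_i\psi(d_iq).
$$
The \emph{transfer operator} $T$ of the system is given by $(Tz)_i=\psi(d_i\hat q(z))$. Equivalently,
$$
\la z',Tz\ra=\delta b(\hat p(z'),\hat q(z)).
$$

Given functions $f,g$ on $Y$, consider the exact form
$$
\beta=b(\dd p\wedge\dd q)-\phi(\dd p)\wedge\dd f+\dd g\wedge\psi(\dd q)
$$
on $Y\times W_{n-1}\times W'_{n-1}$. On $n$-simplices put $\mathbf f=(f_i)$ and $\mathbf g=(g_i)$, and use the fibre coordinates $p'=p+\hat p(\mathbf g)$ and $q'=q-\hat q(\mathbf f)$. Then
$$
\delta\beta=\delta b(\dd p'\wedge\dd q')+\sum(-1)^i\dd g_i\wedge\dd(T\mathbf f)_i .
$$
So the last sum is negligible.

Let $\A$ be the set of all transfer operators. It is a vector space, by taking products of systems and scaling $\psi$. It is closed under adjoints, by interchanging $W$ and $W'$. It is also closed under composition. Indeed $T_1T_2$ is the transfer operator of the system on the product spaces with functionals $\phi_2,\psi_1$ and bilinear form $b_1+b_2-\phi_1\otimes\psi_2$; the resulting pairing is block triangular and so is perfect.

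Write $z\otimes z'$ for the operator $\la z',\cdot\ra z$, and put
$$
k_a=\epsilon_a+\epsilon_{a+1},\qquad l_a=\sum_{i\leq a}\epsilon_i,\qquad r_a=\sum_{i>a}\epsilon_i .
$$
Since $\la k_a,z\ra=\pm(z_a-z_{a+1})$, it suffices to show that $\epsilon_j\otimes k_a\in\A$ for every $j$ and every permitted $a$.

Take $W=W^{n-1}$, $W'=W^0$, $\phi(p)=p$ and $b(p,q)=p\sum_{i=0}^{n-1}c_iq_i$, with all $c_i>0$. The equations for $q=\hat q(z)$ are $\sum_ic_i(d_jq)_i=z_j$. Subtracting consecutive equations gives
$$
c_i(q_{i+1}-q_i)=z_i-z_{i+1}.
$$
For $z=0$ this forces $q$ to be constant and then zero, so $\delta b$ is perfect. With $\psi(q)=q_{a+1}-q_a$, where $0\leq a\leq n-2$, we find
$$
Tz=\frac{z_a-z_{a+1}}{c_a}\,r_a+\frac{z_{a+1}-z_{a+2}}{c_{a+1}}\,l_{a+1}.
$$
Varying the $c_i$ and taking adjoints, we see that $\A$ contains
\begin{equation}\label{gens}
r_i\otimes k_i,\ k_i\otimes r_i\quad(0\leq i\leq n-2),\qquad
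l_i\otimes k_i,\ k_i\otimes l_i\quad(1\leq i\leq n-1).
\end{equation}

Fix an even $a$ and let $V=\{z\mid z\otimes k_a\in\A\}$. This subspace is invariant under the operators (\ref{gens}). If $a=0$ then $r_0\in V$ and $\la l_1,r_0\ra\neq0$. If $a\geq2$ then $l_a\in V$ and $\la r_1,l_a\ra\neq0$. In either case $k_1\in V$, and then $\la k_0,k_1\ra\neq0$ gives $r_0\in V$.

For odd $i$, $\la l_i,r_0\ra\neq0$ gives $k_i\in V$. For even $i\geq2$, $\la k_i,k_{i-1}\ra\neq0$ gives $l_i\in V$, and then $\la l_i,l_i\ra\neq0$ gives $k_i\in V$. As $n\geq3$, this includes $l_2$ and $k_2$. Lastly, $\la k_1,k_2\ra\neq0$ gives $k_0=l_1\in V$. So $V$ contains $\epsilon_0=l_2-k_1$ and every $k_i$, and $V=\R^{n+1}$.

The list (\ref{gens}) is invariant, up to signs, under the reversal $\epsilon_i\mapsto\epsilon_{n-i}$. This sends $k_a$ to $k_{n-1-a}$, and so for even $n$ the argument also covers odd $a$.
\end{proof}

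\section{Constraints}\label{s:constraints}

We now find a submersion of $X_n$ which has symplectic fibres and facial components, and adjoin a conjugate variable for each component.

Finitely many subspaces of equal dimension have a common complement. So after refinements there are maps $\zeta^k\colon X_k\to\R^{e_k}$, for $1\leq k<n$, whose derivatives are bijective on the tangent spaces to the fibres of every horn map. For $J\subset\{0,\dots,n\}$ with $k+1$ elements, let $\zeta_J$ be the function on $X_n$ obtained by evaluating $\zeta^k$ on the face $J$.

Build $\Lambda^n_0$ from the vertex $n$ by attaching the following simplices along horns. In each case we name the face which the horn omits.
\begin{enumerate}
\item[(a)] Attach $\{1,n\}$, omitting $\{1\}$. Then attach, in order of size, the other $J$ with $\{1\}\subsetneq J\subsetneq\{1,\dots,n\}$, omitting $J\setminus\{1\}$. This produces the horn $\Lambda^{n-1}_0$ of the $0$th facet.
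\item[(b)] Attach $\{0,2\}$, omitting $\{0\}$, and then $\{0,1,2\}$, omitting $\{0,1\}$.
\item[(c)] For the other nonempty $I\subsetneq\{2,\dots,n\}$, in order of size, attach $\{0,1\}\cup I$, omitting $\{0\}\cup I$.
\item[(d)] Attach $\{0,2,\dots,n\}$, omitting $\{2,\dots,n\}$.
\end{enumerate}
Let $\mathbf G$ be the map on $X_n$ whose components are the $\zeta_J$ for all the simplices attached. At each step $\zeta_J$ gives coordinates on the new fibre directions. Hence $(t,\mathbf G)$ is a submersion, and its derivative has kernel $A$.

In the same way the functions from (a), regarded as functions on $Y$, form together with $t$ a submersion whose derivative has kernel $A\subseteq TY$. The common kernel $S$ of their derivatives therefore satisfies the hypothesis of Theorem~\ref{normal}. After a further refinement, the form $\beta$ of that theorem is defined on all of $Y$.

\begin{prop}\label{fibres}
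The form $\omega'=\omega-\delta\beta$ is nondegenerate on the fibres of $\mathbf G$.
\end{prop}

\begin{proof}
Let $N$ be the tangent space to the fibre at $x$. Then $A_x\subseteq N$, the map $t\colon N/A_x\to T_{tx}M$ is bijective, and $d_0N\subseteq S$. For $c\in A_x$ and $v\in N$, Proposition~\ref{core}(i) gives
$$
\omega'(c,v)=\omega(\bar c,s_0d_0v)-\beta(d_0c,d_0v)=\mu(\bar c,d_0v).
$$
So $A_x$ is isotropic and is paired perfectly with $N/A_x$.
\end{proof}

We call the components of $\mathbf G$ the \emph{constraints}. We may replace them by any basis of their linear span. We may also multiply $X$ by an auxiliary space $W$ and count the coordinates of $W_n$ among the constraints. Neither operation affects Proposition~\ref{fibres}.

\begin{lem}\label{half}
For odd $n$ we may assume that the constraints fall into pairs $(F,G)$ in which $F$ is a difference.
\end{lem}

\begin{proof}
We must arrange that the span of the constraints has even dimension, and that the differences in it make up at least half of this dimension. Since $n$ is odd and $\lambda$ is perfect on homology, $\sum(-1)^ke_k=0$.

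If $n=3$ it follows that $e_1=e_2$. The constraints are the components of $\zeta_{13},\zeta_{12},\zeta_{02},\zeta_{012},\zeta_{013},\zeta_{023}$, and there are $6e_1$ of them. The $3e_1$ components of
$$
\zeta_{12}-\zeta_{02},\qquad\zeta_{13}-\zeta_{12},\qquad\zeta_{013}-\zeta_{012}
$$
are differences, with $a=0,2,2$ respectively.

Now let $n=2m-1\geq5$. There are $\dim X_n-2e_0$ constraints, and a factor $W^k$ adds $\binom{n+1}{k+1}$ more. If one of these binomial coefficients is odd, we can make the total even. Otherwise all the $\binom nk$ are odd, and the total is already even by (\ref{dim}).

A factor $W^1$ adds one coordinate for each of the $m(2m-1)$ edges. Group the vertices into the pairs $\{2i,2i+1\}$, and call two edges equivalent if they meet the same pairs. There are $m(m+1)/2$ classes, and subtracting the coordinates of equivalent edges gives a difference. As $m\geq3$, the number of classes is less than half the number of edges. So a sufficiently large even number of factors $W^1$ gives the result.
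\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\geq3$]
Let the constraints be $G^\alpha$, and let $P_\alpha$ be new real variables. Then
\begin{equation}\label{lagr}
\omega'+\sum\dd P_\alpha\wedge\dd G^\alpha
\end{equation}
is nondegenerate. Indeed a vector $(v,\dot P)$ in its kernel satisfies $\dd G^\alpha(v)=0$ and $\iota_v\omega'+\sum\dot P_\alpha\,\dd G^\alpha=0$. Proposition~\ref{fibres} gives $v=0$, and then $\dot P=0$ because $\mathbf G$ is a submersion.

If $n$ is even, multiply $X$ by one copy of $W^{n-1}$ for each constraint $G$. This copy has coordinates $p_0,\dots,p_n$ on $n$-simplices, one for each facet. Consider the form
$$
\dd(p_0-p_1)\wedge\dd G+\sum_{a=1,3,\dots,n-1}\dd(p_a-p_{a+1})\wedge\dd p_a .
$$
If $n$ is odd, take one copy for each pair $(F,G)$ of Lemma~\ref{half}, and consider
$$
\dd(p_0-p_1)\wedge\dd G+\dd p_0\wedge\dd F+\sum_{a=2,4,\dots,n-1}\dd(p_a-p_{a+1})\wedge\dd p_a .
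$$
Let $\sigma$ be the sum of these forms over all the copies. By Theorem~\ref{wire}, applied to the enlarged groupoid, $\sigma$ is negligible.

After a linear change of the new coordinates, $\omega'+\sigma$ is the direct sum of (\ref{lagr}) and a constant symplectic form, and so is nondegenerate. Therefore, after multiplying by one more auxiliary space, there is an exact $\beta'$ for which $\omega+\delta(\beta'-\beta)$ is nondegenerate. Lemma~\ref{norm} completes the proof.
\end{proof}

\section{Consequences}

The first consequence supplies the model of $BG$ which was missing from the list in the introduction.

\begin{cor}
Let $G$ be a Lie group of positive dimension whose Lie algebra has a nondegenerate $\operatorname{Ad}$-invariant symmetric form. Then the $2$-shifted symplectic stack $BG$ is presented by a finite-dimensional Lie $2$-group with a strict symplectic form.
\end{cor}

\begin{proof}
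Apply Theorem~\ref{main} to the nerve of $G$, which is $2$-shifted symplectic \cite{CZ}. Here $e_0=e_2=0$ and $e_1\geq1$, so no factor $W^0$ is used. Choose each open cover of the edges so that the identity lies in just one of its members. The refinements then keep $X_0$ a point.
\end{proof}

For compact semisimple $G$ the manifold $G\times G$ has no symplectic form, so a change of presentation cannot be avoided.

Theorem~\ref{main} applies equally to the global integrations of Mehta and Tang \cite{MT1,MT2}, to Ronchi's $2$-shifted cotangent of a Lie $2$-groupoid \cite{R}, and to the $n$-shifted forms on Lie $n$-groupoids obtained from the van Est theorem of Cabrera and del Hoyo \cite{CH}. In each case any degeneracy of the form belongs to the presentation and not to the stack.

The strict model is not canonical. In general its base differs from that of $X$, and its tangent complex agrees with that of $X$ only up to quasi-isomorphism. The theorem does not assert that a given Courant algebroid is integrable. It shows that, once a shifted symplectic integration is given, no further obstruction separates its Morita class from a strict one.

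\begin{thebibliography}{99}

\bibitem{ABM} A.~Alekseev, H.~Bursztyn and E.~Meinrenken. Pure spinors on Lie groups. \emph{Ast\'erisque} 327, 2009.

\bibitem{AM} M.~Artin and B.~Mazur. \emph{Etale homotopy}. Lecture Notes in Mathematics 100, Springer, 1969.

\bibitem{CH} A.~Cabrera and M.~del Hoyo. Geometric differentiation of simplicial manifolds. arXiv:2602.09885.

\bibitem{CZ} M.~Cueca and C.~Zhu. Shifted symplectic higher Lie groupoids and classifying spaces. \emph{Adv. Math.} 413, 2023. arXiv:2112.01417.

\bibitem{KU} K.~Konieczna and P.~Urba\'nski. Double vector bundles and duality. \emph{Arch. Math. (Brno)} 35, 1999.

\bibitem{LS} D.~Li-Bland and P.~\v Severa. Integration of exact Courant algebroids. \emph{Electron. Res. Announc. Math. Sci.} 19, 2012. arXiv:1101.3996.

\bibitem{M} K.~C.~H.~Mackenzie. Duality and triple structures. In \emph{The breadth of symplectic and Poisson geometry}, Progr. Math. 232, Birkh\"auser, 2005.

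\bibitem{MT1} R.~A.~Mehta and X.~Tang. From double Lie groupoids to local Lie 2-groupoids. \emph{Bull. Braz. Math. Soc.} 42, 2011. arXiv:1012.4103.

\bibitem{MT2} R.~A.~Mehta and X.~Tang. Constant symplectic 2-groupoids. \emph{Lett. Math. Phys.} 108, 2018. arXiv:1702.01139.

\bibitem{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi. Shifted symplectic structures. \emph{Publ. Math. IH\'ES} 117, 2013.

\bibitem{PS} B.~Pym and P.~Safronov. Shifted symplectic Lie algebroids. \emph{Int. Math. Res. Not.}, 2020.

\bibitem{R} S.~Ronchi. Duals of higher vector bundles and cotangents of Lie 2-groupoids. Thesis, arXiv:2607.11809.

\bibitem{S} P.~\v Severa. Some title containing the words ``homotopy'' and ``symplectic'', e.g.\ this one. \emph{Travaux math\'ematiques} 16, 2005.

\bibitem{SS} P.~\v Severa and M.~\v Sira\v n. Integration of differential graded manifolds. \emph{Int. Math. Res. Not.}, 2020. arXiv:1506.04898.

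\bibitem{W} A.~Weinstein. Symplectic groupoids and Poisson manifolds. \emph{Bull. Amer. Math. Soc.} 16, 1987.

\bibitem{Z} C.~Zhu. $n$-groupoids and stacky groupoids. \emph{Int. Math. Res. Not.}, 2009.

\end{thebibliography}

\end{document}
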